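# Depinning laws for sine-Gordon kinks in Fibonacci and Thue-Morse chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the force needed to depin a kink from a discrete sine-Gordon chain with two aperiodically ordered constituents, for small lattice spacing $a$ and any fixed contrast. For the Fibonacci chain the threshold is asymptotic to $a^2$ times an explicit positive log-periodic function. For the Thue-Morse chain it is smaller than every power of $a$, of size $\exp[-(1+o(1))\ln^2a/(2\ln2)]$. In both cases we prove that the first-order collective coordinate formula is asymptotically exact, although the inhomogeneity is not weak. We also show that periodic approximants reproduce the Thue-Morse threshold with a unit cell much shorter than the kink, which Fibonacci approximants cannot do.

---

A kink averages the medium over its own width, and whatever survives this average holds it in place. The sine-Gordon (SG) chain is the standard setting for this effect, with applications ranging from Josephson junction arrays to models of DNA [1,2]. Domínguez-Adame, Sánchez and Kivshar [3] found by simulation that Fibonacci and Thue-Morse (TM) chains pin a driven kink, though less strongly than random chains. They explained the threshold semiquantitatively, using an effective potential with an adjustable kink width. They obtained no law for it, and left open how periodic approximants approach the aperiodic chain.

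In this paper we prove such laws and address the question about approximants. Later work on fronts in ergodic media concerns mainly the speed near threshold, with rigorous examples for weak inhomogeneity [4,5]. For fast periodic media the pinning range is exponentially small [6]. Log-periodicity in a golden-mean Melnikov problem was found in Ref. [7], for analytic forcing. The small-wave-number diffraction of the two sequences is also known, being a power law for Fibonacci and log-normal for TM [8]. This suggests the orders of magnitude below, but only to first order in the contrast. The closest nonperturbative result is that of Mori *et al.* [9], who bounded the heating rate of TM-driven quantum systems from above by $\exp[-\ln^2\omega/(4\ln2)]$ at leading order in the frequency $\omega$. We use the same cancellation between TM blocks. What we add is control of all nonlinear corrections at a level far below the first-order term. This gives lower bounds as well as upper bounds.

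The model is that of Ref. [3],
$$\ddot u_n-a^{-2}\Delta u_n+V_n\sin u_n+\alpha\dot u_n=F,\qquad n\in\mathbb Z, \tag{1}$$
with $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$. The coefficient $V_n$ equals $V_a$ on $A$-sites and $V_b$ on $B$-sites, where $V_a\ne V_b$ are fixed positive numbers.

The Fibonacci chain ($A\to AB$, $B\to A$) has an $A$ at site $n$ when the fractional part $\{n\tau+\theta\}$ is at least $1-\tau$. Here $\tau=(\sqrt5-1)/2$ and $\theta$ is arbitrary. The TM chain ($A\to AB$, $B\to BA$) is any two-sided sequence with the same finite words as the TM word. An approximant is the periodic repetition of some inflation of $A$.

Let $c$ be the concentration of $A$-sites, and put $w_n=1-c$ on $A$-sites and $w_n=-c$ on $B$-sites. Define
$$\bar V=cV_a+(1-c)V_b,\quad \mu=\frac{V_a-V_b}{\bar V},\quad f=\frac F{\bar V},\quad \epsilon=a\sqrt{\bar V},\quad L=\log_2\frac1\epsilon .$$
Static solutions of Eq. (1) are the zeros of
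$$\mathcal R(u,f)_n=\epsilon^{-2}\Delta u_n-(1+\mu w_n)\sin u_n+f .$$
Write $U(x)=4\arctan e^x$ and $x_n=\epsilon n-X$. A *static kink* is a static solution with $\sup_n|u_n-U(x_n)|\le1$ for some $X$. The *threshold* $F_c$ is the supremum of the forces that admit a static kink.

First-order collective coordinate theory [2,10] predicts that a kink at $X$ balances the force $f=M(X)$, where
$$M(X)=\frac{\mu\epsilon}{2\pi}\sum_n w_n\,g(x_n),\qquad g=U'\sin U=(2\,\mathrm{sech}^2)' . \tag{2}$$
The Fourier transform of $g$ is $\hat g(k)=2\pi ik^2/\sinh(\pi k/2)$. All limits below are for $a\to0$, and the positive constants $C,\kappa$ depend only on $V_a,V_b$.

To state the Fibonacci law, let $\gamma(k)=k^3/\sinh(\pi k/2)$. For integers $j,l$ put $\nu=j\tau-l$ and $\nu'=-j/\tau-l$. On the two-dimensional torus consider the Fourier series
$$\Psi_\epsilon(\theta_1,\theta_2)=\frac{\sqrt5}{2\pi}\sum_{(j,l)\ne(0,0)}\frac{\gamma(2\pi\nu/\epsilon)}{\epsilon\nu'}\,\sin2\pi(j\theta_1-l\theta_2),$$
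and let $\Phi(\epsilon)=\|\Psi_\epsilon\|_{L^\infty}$. This function does not involve $V_a$ or $V_b$.

**Theorem 1.** *The function $\Phi$ is finite, continuous and positive, and $\Phi(\tau\epsilon)=\Phi(\epsilon)$. For the Fibonacci chain,*
$$F_c=|V_a-V_b|\,\bar V\,a^2\,[\Phi(\epsilon)+O(\epsilon L)] . \tag{3}$$

**Theorem 2.** *For the TM chain, $F_c=[1+O(\epsilon^{1/3})]\,\bar V\sup_XM(X)$, and*
$$\log_2F_c=-\frac{L^2}2+L\log_2\frac{L}{\sqrt2\,\pi e}+O(\log^2L). \tag{4}$$

The two orders also differ in how their approximants behave. Let the unit cell have $q$ sites, so that $\lambda=q\epsilon$ is its length in units of the kink width.

**Theorem 3.** *Let $F_c^{\rm per}$ be the threshold of the approximant. For TM order, $F_c^{\rm per}/F_c\to1$ whenever $\lambda\ge L^{-1/3}$. For Fibonacci order, $F_c^{\rm per}/F_c\to0$ if $\lambda\to0$, and $F_c^{\rm per}/F_c\to1$ if $\lambda\to\infty$.*

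To prove these statements, we first describe all static kinks. Every chain considered has $w_n=b_n-b_{n+1}$ with $|b_n|\le1/2$. Write $Dv_n=(v_n-v_{n-1})/\epsilon$, let $\|\cdot\|$ be the supremum norm, and put
$$|y|_*=\sup_I\Big|\epsilon\sum_{n\in I}y_n\Big| ,$$
where $I$ runs over intervals of at most $1/\epsilon$ sites. Then $|y|_*\le\|y\|$, and summation by parts gives $|wv|_*\le C\epsilon(\|v\|+\|Dv\|)$.

**Lemma 1.** *There is $\eta>0$ such that the following holds for small $\epsilon$. Suppose $|x_{n_0}|\le1$ and $|\xi_n-\cos U(x_n)|\le\eta$ for all $n$. For every bounded $y$, the problem*
$$\epsilon^{-2}\Delta v_n-(1+\mu w_n)\xi_nv_n+\varphi=y_n,\qquad v_{n_0}=0,$$
*has a unique solution with $v$ bounded and $\varphi\in\mathbb R$. It satisfies $\|v\|+\|Dv\|+|\varphi|\le C|y|_*$.*

*Proof.* Summing the equation over windows of $1/\epsilon$ sites gives $\|Dv\|\le C(\|v\|+|\varphi|+|y|_*)$. If the estimate fails, there is therefore a sequence with $\epsilon,\eta,|y|_*\to0$ and $\|v\|+|\varphi|=1$. The term containing $w$ tends to zero in $|\cdot|_*$.

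A subsequence of the linear interpolants of $v$ then converges locally to a bounded solution of $v''-v\cos U+\varphi=0$ that has a zero. Testing with $U'$ gives $\varphi=0$. Hence $v$ is a multiple of $U'$, and so $v=0$. The points where $|v_n|>1/2$ must thus recede from the kink. Recentering at them yields a nonzero bounded solution of $v''=v$, which is impossible.

Finally, $(1+\mu w_n)\xi_n\ge\kappa$ outside a finite set. The problem is therefore Fredholm of index zero, and uniqueness implies existence. ∎

Suppose that $u$ and $\tilde u$ are both within $\eta$ of $U(x_n)$, and that $u_{n_0}=\tilde u_{n_0}$. Writing $\sin u-\sin\tilde u=\xi\,(u-\tilde u)$, we obtain
$$\|u-\tilde u\|+\|D(u-\tilde u)\|+|f-\tilde f|\le C\,|\mathcal R(u,f)-\mathcal R(\tilde u,\tilde f)|_* . \tag{5}$$

**Lemma 2.** *For small $\epsilon$ and each $(n_0,X)$ with $|x_{n_0}|\le1$, there is a static kink with $u_{n_0}=U(x_{n_0})$ and $\sup_n|u_n-U(x_n)|+|f|=O(\epsilon)$. It depends smoothly on $X$. Every static kink is of this form.*

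*Proof.* Since $|\mathcal R(U,0)|_*=O(\epsilon)$, existence and smoothness follow from Lemma 1 and the contraction principle.

Conversely, take any sequence of static kinks with $\epsilon\to0$. Both $f$ and $Du$ are bounded. After centering, a subsequence converges locally to a solution of $u''=\sin u-f$ with $|u-U|\le1$. Its tails lie where the sine is increasing, so they tend to $\arcsin f$ and $2\pi+\arcsin f$. Conservation of $u'^2/2+\cos u+fu$ forces $f=0$, and the limit is a translate of $U$. The discrete maximum principle in the tails makes the convergence uniform. Adjusting $X$ so that $U(x_{n_0})=u_{n_0}$ and applying Eq. (5) identifies the kink with one already constructed. ∎

By Eq. (5), the arcs belonging to consecutive $n_0$ overlap. The static kinks thus form one curve, and their forces form an interval.

*Proof of Theorem 1.* Let $\beta(t)=\{t\}-1/2$. For the Fibonacci chain we take $b_n=\beta(n\tau+\theta)$. Its approximants are, up to translation, the chains with $b_n=\beta[(nq'+1/2)/q]$, where $q'$ and $q$ are consecutive Fibonacci numbers [11]. We first show that for all these chains the kinks of Lemma 2 satisfy
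$$f=M(X)+O(\epsilon^3L). \tag{6}$$

The Denjoy-Koksma inequality bounds the error in a sum of $b_n$, or of $b_n^2$, over a Fibonacci number of consecutive sites by a constant. An interval of at most $1/\epsilon$ sites splits into complete periods, if any, and $O(L)$ such pieces. Hence
$$|b|_*+|b^2-\langle b^2\rangle|_*=O(\epsilon L), \tag{7}$$
where $\langle b^2\rangle$ is the mean of $b_n^2$.

Define $\chi$ by $\chi_n-\chi_{n-1}=b_n$ and $\chi_{n_0}=0$. Then $\Delta\chi=-w$ and $|\chi_n|\le CL(1+|x_n|)$. With $S=\sin U$, put $\tilde u_n=U(x_n)-\mu\epsilon^2\chi_nS(x_n)$. The term $\mu w_nS$ cancels in the residual, leaving
$$\mathcal R(\tilde u,0)_n=-\mu\epsilon(b_n+b_{n+1})S'(x_n)+O(\epsilon^2L).$$
By Eq. (7) this is $O(\epsilon^2L)$ in $|\cdot|_*$. Equation (5) now shows that $v_n=u_n-U(x_n)$ obeys
$$v_n=O(\epsilon^2L),\qquad Dv_n=-\mu\epsilon b_nS(x_n)+O(\epsilon^2L). \tag{8}$$

Multiply $\mathcal R(u,f)_n=0$ by $\epsilon U'(x_n)$ and sum. By Poisson summation, the sums that contain neither $v$ nor $w$ equal their integrals up to $O(e^{-\kappa/\epsilon})$. These integrals vanish by parity, except for $f\int U'=2\pi f$. Since $U'''=U'\cos U$, the terms linear in $v$ and free of $w$ total $O(\epsilon^2\|v\|)$. Thus
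$$2\pi f=2\pi M(X)+\mu\epsilon\sum_nw_nv_nS'(x_n)+O(\epsilon^4L^2).$$
Summing by parts and using Eq. (8), the middle term becomes $-\mu^2\epsilon^3\sum_nb_n^2(SS')(x_n)+O(\epsilon^3L)$. This is $O(\epsilon^3L)$ by Eq. (7), because $\int SS'=0$. Equation (6) follows.

It remains to maximize $M$ for the Fibonacci chain. Summation by parts gives $M(X)=\mu\epsilon^2J_\epsilon(\theta,X/\epsilon+1/2)+O(\epsilon^3)$, where
$$J_\epsilon(\theta,y)=\frac1{2\pi}\sum_n\beta(n\tau+\theta)\,g'(\epsilon(n-y)).$$
This is a bounded periodic function of $\theta_1=\theta+\tau y$ and $\theta_2=y$. By Poisson summation its Fourier series is
$$J_\epsilon=\sum_{j\ne0,\;l}\frac{\gamma(2\pi\nu/\epsilon)}{2\pi\epsilon j}\,\sin2\pi(j\theta_1-l\theta_2).$$
The function $J_\epsilon$ is right-continuous in $\theta$, continuous in $y$ uniformly in $\theta$, and odd almost everywhere. Also $J_\epsilon(\theta,y+1)=J_\epsilon(\theta+\tau,y)$, and the multiples of $\tau$ are dense modulo one. Hence $\sup_y(\pm J_\epsilon)=\|J_\epsilon\|_{L^\infty}$ for every $\theta$.

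Since $\nu-\nu'=\sqrt5j$, the coefficients of $J_\epsilon+\Psi_\epsilon$ with $j\ne0$ are $\nu\gamma(2\pi\nu/\epsilon)/(2\pi\epsilon j\nu')$. The product $\nu\nu'=l^2+jl-j^2$ is a nonzero integer. It follows that $|\nu|\ge\kappa/|j|$ and $\sqrt5|j|\le(1+\nu^2)|\nu'|$. The moduli of these coefficients therefore sum to at most
$$C\sum_{j\ne0}j^{-2}\min(1,\epsilon^2j^2)=O(\epsilon).$$
The terms with $j=0$ are exponentially small. So $\Phi(\epsilon)=\|J_\epsilon\|_{L^\infty}+O(\epsilon)$, which together with Eq. (6) gives Eq. (3).

Multiplication by $\tau$ permutes the numbers $\nu$ and sends $\nu'$ to $-\nu'/\tau$. Thus $\Psi_{\tau\epsilon}$ is $-\Psi_\epsilon$ composed with an automorphism of the torus, and $\Phi(\tau\epsilon)=\Phi(\epsilon)$. On $[\tau,1]$, $\Phi$ is the uniform limit of the continuous functions $\|J_{\tau^i\epsilon}\|_{L^\infty}$ as $i\to\infty$. It is positive because $\Psi_\epsilon$ has nonzero coefficients. ∎

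For the TM chain an error like that in Eq. (6) would swamp $M$, so we work with blocks instead of sites. The *level-$k$ blocks* are the $k$th inflations of $A$ and $B$, and they have length $h_k=2^k\epsilon$. Put
$$r=\lfloor L-\log_2L\rfloor,\qquad \Theta=\epsilon\,r!\,(2/\pi)^r\prod_{l<r}h_l ,$$
where products start at $l=0$. Note that $1/(2L)<h_r\le1/L$. By Stirling's formula, $\log_2\Theta$ equals the right-hand side of Eq. (4).

We allow any concatenation of level-$r$ blocks, aligned at the origin. For $k\le r$ let $t_j^{(k)}$ be $+1$ or $-1$ according as the $j$th level-$k$ block is of type $A$ or $B$. Define
$$\Sigma_k[G]=\sum_jt^{(k)}_jG(jh_k-X),\qquad \nabla_kG(s)=G(s)-G(s+h_k).$$
Then $\Sigma_k[G]=\Sigma_{k+1}[\nabla_kG]$ for $k<r$, and $4\pi M=\mu\epsilon\,\Sigma_0[g]$.

We write $G=\mathcal O(K)$ if $G$ is analytic on $|\mathrm{Im}\,s|\le3/2$ and satisfies $|G(s)|\le CKe^{-|\mathrm{Re}\,s|/2}$ there.

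**Lemma 3.** *(i) If $G=\mathcal O(K)$ and $k\le r/2+L/4$, then*
$$|\Sigma_k[G]|\le CKL\,\epsilon^{-1/10}\,\Theta\Big/\Big(\epsilon\prod_{l<k}h_l\Big).$$
*(ii) We have $|M|\le CL^4\Theta$.*

*(iii) For the TM chain, $\sup M\ge\Theta e^{-C\ln^2L}$. For its approximants with $\lambda\ge L^{-1/3}$, $\sup M$ differs from the TM value by at most $\Theta e^{-\kappa L^{1/3}}$.*

*Proof.* The function $\nabla_{r-1}\cdots\nabla_kG(s)$ equals $\pm\prod_{k\le l<r}h_l$ times an average of $G^{(r-k)}$ over $[s,s+h_r]$. Cauchy's estimate bounds this derivative by $CKr!(2/3)^re^{-|s|/2}$. Summing over level-$r$ blocks costs a factor $CL$, and $(\pi/3)^r\le\epsilon^{-1/10}$. This proves (i).

The function $g$ has triple poles at the odd multiples of $i\pi/2$. Cauchy's estimate on the disk of radius $[\pi^2/4+\min(s^2,1)]^{1/2}-1/L$ about a real $s$ gives
$$|g^{(r)}(s)|\le CL^3\,r!\,(2/\pi)^r\exp[-|s|-\kappa L\min(s^2,1)] .$$
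This proves (ii). It also shows that the level-$r$ blocks farther than $L^{-1/3}/100$ from $X$ contribute at most $\Theta e^{-\kappa L^{1/3}}$ to $M$.

Now let the unit cell be a level-$k$ block with $h_k\ge L^{-1/3}$. In terms of level-$(k-3)$ blocks it reads $ABBABAAB$. Like the TM chain, it contains all four pairs of such blocks. The two chains therefore show the same block patterns in windows of length $h_k/8$, and the second claim of (iii) follows.

For the first claim, choose $k$ with $h:=h_{k-1}\in[1,2)$. The approximant has $M(X+h)=-M(X)$. Its Fourier coefficient at an odd multiple $\omega$ of $\pi/h$ has modulus
$$\frac{|\mu|\epsilon}{4\pi h}\,|\hat g(\omega)|\prod_{l\le k-2}|2\sin(\omega h_l/2)| .$$
Take $\omega=2r/\pi+O(1)$. The factors with $l<r$ have product at least $\kappa\,\omega^r\prod_{l<r}h_l$, and $\omega^r|\hat g(\omega)|\ge\kappa\,r!(2/\pi)^r/L$. There are $O(\ln L)$ other factors. In each of them $\omega h_l/2$ is an odd multiple of $\pi/2^{k-l}$, so each is at least $\kappa/L$. Thus $\sup M\ge\Theta e^{-C\ln^2L}$ for this approximant, and hence for the TM chain. ∎

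*Proof of Theorem 2.* We show that for any concatenation of level-$r$ blocks the static kinks can be labeled by positions $X$, with every real $X$ occurring, so that
$$f=M(X)+O(L\epsilon^{2/5}\Theta). \tag{9}$$
By Lemma 3, this proves Theorem 2 and the TM part of Theorem 3.

*Step 1. The two block maps nearly coincide.* In terms of $z_n=(u_n,p_n)$ with $p_n=Du_n$, the static equation reads
$$p_{n+1}=p_n+\epsilon[(1+\mu w_n)\sin u_n-f],\qquad u_{n+1}=u_n+\epsilon p_{n+1}.$$
Let $A_k,B_k$ be the maps across the two level-$k$ blocks at $f=0$. They satisfy $A_{k+1}=B_k\circ A_k$ and $B_{k+1}=A_k\circ B_k$. They are entire and fix $(0,0)$ and $(2\pi,0)$. We use them for $k\le m=\lfloor L/2\rfloor$, where $h_k\le\epsilon^{1/2}$. On bounded subsets of $\mathbb C^2$ they differ from the identity by $O(h_k)$, together with their derivatives.

Let $\Gamma_0=(U,U')$ be the separatrix of $H_0=p^2/2+\cos u-1$. Fix $R_0$ with $|\Gamma_0(s)|<R_0-1$ for $|\mathrm{Im}\,s|\le3/2$. Let $\|\cdot\|_\sigma$ be the supremum norm on the complex ball of radius $R_0+\sigma$. With $Z_k=B_k-A_k$ and $P_k=A_k-\mathrm{id}$, we have
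$$Z_{k+1}=Z_k-Z_k\circ A_k+P_k\circ B_k-P_k\circ A_k . \tag{10}$$
Cauchy's estimate gives $\|Z_{k+1}\|_{\sigma-1/L}\le CLh_k\|Z_k\|_\sigma$. Starting from $\|Z_0\|_5=O(\epsilon)$, we find, for a suitable constant $C_1$,
$$\|Z_k\|_4\le d_k:=C_1\epsilon\,(C_1L)^k\prod_{l<k}h_l .$$
Both $d_m$ and $d_{m-1}$ equal $2^{-3L^2/8+O(L\log L)}$. Their squares are thus negligible against $\Theta=2^{-L^2/2+O(L\log L)}$, even after multiplication by any fixed power of $1/\epsilon$.

*Step 2. One flow approximates every level.* We use the following interpolation theorem [12]. Let $T_h(z)=z+hY_0(z)+O(h^2)$ be holomorphic and bounded for $|h|\le h_*$ and $z$ in a complex ball. Consider the formal series in $h$ for the vector field whose time-$h$ flow is $T_h$. On a smaller ball, a suitable truncation $Y$ of this series satisfies $Y=Y_0+O(h)$, and its time-$h$ flow differs from $T_h$ by $O(e^{-\kappa/h})$. The constants depend only on $h_*$, the bound and the radii.

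Apply this to $A_m$, regarded as a function of $h=h_m$. The hypotheses hold uniformly in $m$. The block has equally many $A$- and $B$-sites, so $Y_0$ is the vector field of $H_0$. The map $A_m$ is a product of flows of $p^2/2$ and $\cos u$. By the Baker-Campbell-Hausdorff formula, $Y$ therefore has a real Hamiltonian $H$ built from their Poisson brackets. This $H$ is even in $z$ and $2\pi$-periodic in $u$. Normalizing $H(0)=0$, we have $H=H_0+O(h_m)$.

The points $(0,0)$ and $(2\pi,0)$ are thus saddles of $H$ with equal energy, and the separatrix persists. It can be parametrized as an orbit
$$\Gamma=\Gamma_0+\mathcal O(h_m).$$
For large $|\mathrm{Re}\,s|$ this estimate follows from the analytic stable manifold theorem, the exponents being $\pm1+O(h_m)$. On the rest of the strip it follows from smooth dependence on the vector field.

Let $\phi^t$ be the flow of $H$, and put $W_k=A_k-\phi^{h_k}$. We claim that $\|W_k\|_2\le d_k$ for all $k\le m$. Expanding $A_{k+1}=A_k\circ A_k+Z_k\circ A_k$ gives
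$$2W_k=W_{k+1}-Z_k\circ A_k+(W_k-W_k\circ A_k)+O(h_k|W_k|).$$
Put $\Omega(\sigma)=\max_{k\le m}\|W_k\|_\sigma/d_k$ and $\delta=1/\lceil3L\rceil$. We have $d_{k+1}/d_k\le C_1L\epsilon^{1/2}$, and $W_m$ is exponentially small. Cauchy's estimate therefore yields, for $2+\delta\le\sigma\le3$,
$$\Omega(\sigma-\delta)\le\tfrac12+\epsilon^{1/3}\Omega(\sigma).$$
Initially $\Omega(3)\le C/d_m\le2^{L^2/2}$. After $\lceil3L\rceil$ iterations we obtain $\Omega(2)\le1$, as claimed.

*Step 3. The block energies obey a linear recursion.* Put $G_k=H\circ B_k-H\circ A_k$ and $Q_k=H\circ A_k-H$. By Steps 1 and 2, both are $O(d_k)$. Exactly,
$$G_{k+1}=G_k-G_k\circ A_k+Q_k\circ B_k-Q_k\circ A_k .$$
Hence $\|G_{k+1}-G_k+G_k\circ\phi^{h_k}\|_0\le Cd_k^2$. The function inside this norm vanishes at both saddles. Restricting it to $\Gamma$ and writing $g_k=G_k\circ\Gamma$, we obtain
$$g_{k+1}=\nabla_kg_k+e_k,\qquad e_k=\mathcal O(d_k^2),\qquad 1\le k<m. \tag{11}$$

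The first level must be computed directly. Equation (10) gives $Z_1=\mu\epsilon^2(-\sin u,\;p\cos u)+O(\epsilon^3)$. Consequently
$$G_1=\mu\epsilon^2(\sin^2u+p^2\cos u)+O(\epsilon^{5/2}).$$
On $\Gamma_0$ the bracket equals $g'$. Thus $g_1=-\mu\epsilon\nabla_0g+e_0$ with $e_0=\mathcal O(\epsilon^{5/2})$. Telescoping gives
$$\Sigma_m[g_m]=-4\pi M(X)+\sum_{k=0}^{m-1}\Sigma_{k+1}[e_k].$$

Each error is now reduced by the TM cancellation on all the levels above it. By Lemma 3(i), the term $k=0$ is $O(L\epsilon^{2/5}\Theta)$. For $k\ge1$ we have
$$d_k^2\Big/\Big(\epsilon\prod_{l\le k}h_l\Big)\le CL^2\epsilon\,(C_1^2L^2\epsilon^{1/2})^{k-1},$$
so the remaining terms total $O(L^3\epsilon^{9/10}\Theta)$. Therefore
$$\Sigma_m[g_m]=-4\pi M(X)+O(L\epsilon^{2/5}\Theta). \tag{12}$$
Equation (11) also gives $\int g_m=\int e_{m-1}$. With $s_j=jh_m-X$, Poisson summation then yields
$$\sum_jg_m(s_j)=O(d_{m-1}^2/h_m). \tag{13}$$

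*Step 4. Energy balance.* On the $j$th level-$m$ block, let $\tilde u$ be the $f=0$ orbit that starts from $\Gamma(s_j)$. It reaches the next block within $Cd_m$ of $\Gamma(s_{j+1})$. Hence $\|\mathcal R(\tilde u,0)\|\le Cd_m\epsilon^{-2}$, and $\tilde u_n=U(x_n)+O(h_m)$.

Choose a multiple $n_0$ of $2^m$ with $|x_{n_0}|\le1/2$. By Lemma 2, applied at a position $X+O(h_m)$, there is a static kink with $u_{n_0}=\tilde u_{n_0}$. Conversely, by Lemma 2 and the intermediate value theorem, every static kink arises in this way for some $X$. Let $\zeta_j=z_{j2^m}$ be its phase points at the block boundaries. Equation (5) gives
$$|f|+|\zeta_j-\Gamma(s_j)|\le Cd_m\epsilon^{-2}.$$

The derivative of a block map with respect to $f$ is $(0,-h_m)+O(h_m^2)$, and $Q_m$ is exponentially small. Across one block, therefore,
$$H(\zeta_{j+1})-H(\zeta_j)=-fh_m[U'(s_j)+O(h_m)]+\tfrac12(1-t^{(m)}_j)\,g_m(s_j)+O(d_m^2\epsilon^{-2}).$$
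Sum this over $|s_j|\le L^2$. At both ends $\zeta_j$ lies within $Cd_m\epsilon^{-2}$ of a critical point where $H=0$. The left side thus sums to $O(d_m^2\epsilon^{-4})$. The omitted tails of the sums of $g_m$ are smaller still. Using Eqs. (12) and (13), we get
$$2\pi f\,[1+O(L^2\epsilon^{1/2})]=2\pi M(X)+O(L\epsilon^{2/5}\Theta).$$
With Lemma 3(ii), this is Eq. (9). ∎

*Proof of Theorem 3 for Fibonacci order.* By Eq. (6), it suffices to study $M$. For the approximant, consider the normalized discrete Fourier coefficient of $b$ at frequency $2\pi j/q$. It vanishes when $q$ divides $j$. Otherwise write $j\equiv iq'\pmod q$ with $0<|i|\le q/2$. The coefficient then has modulus $1/|2q\sin(\pi i/q)|\le1/(4|i|)$.

The partial quotients of $q'/q$ are bounded, so $|j|/q\ge\kappa/|i|$. The corresponding coefficient of $w$ is therefore at most $Cj^2/q^2$. For smooth, rapidly decaying $G$, Poisson summation gives
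$$\Big|\sum_nw_nG(x_n)\Big|\le C\epsilon\lambda^{-2}\sum_{j\ne0}j^2|\hat G(2\pi j/\lambda)| . \tag{14}$$
Taking $G=g$ shows that $M=o(\epsilon^2)$ as $\lambda\to0$. This is the first assertion.

For the second, note that no fraction with denominator below $q$ separates $q'/q$ from $\tau$. The approximant and the Fibonacci chain thus have the same words of length less than $q$ [11]. Their concentrations differ by $O(q^{-2})$.

Let $G$ be supported in an interval of length 2. In the Fibonacci chain, or in any approximant with $\lambda\ge4$, the word under $G$ also occurs in an approximant with $4\le\lambda<8$. Equation (14) then gives $|\sum_nw_nG(x_n)|\le C\epsilon\|G\|_{C^4}$ for all these chains.

Split $g$ by a smooth partition of unity into pieces of this kind. In either chain, the pieces centered at $|x|>\lambda/4$ contribute $O(\epsilon^2e^{-\lambda/4})$ to $M$. For large $\lambda$ the other pieces involve fewer than $q$ sites. At equal $\mu$ and $\epsilon$, the two suprema of $M$ therefore differ by $O(\epsilon^2/\lambda^2)$. The approximant's own values of $\mu$ and $\epsilon$ differ from the Fibonacci values by factors tending to one. Continuity and log-periodicity of $\Phi$ complete the proof. ∎

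The thresholds just computed belong to stable states. Along an arc of Lemma 2, $\psi=-\partial_Xu$ satisfies $\mathcal K\psi=-\partial_Xf$, where $\mathcal K=-\epsilon^{-2}\Delta+(1+\mu w)\cos u$ is the Hessian of the energy. Lemma 1 gives $\psi_n=U'(x_n)+O(\epsilon)$. Where $\partial_Xf<0$, the sequence $\psi$ is positive in the core, and hence everywhere by the maximum principle. Being a bounded positive strict supersolution, it makes $\mathcal K$ positive definite.

Both aperiodic chains are repetitive, so Eqs. (6) and (9) show that $f$ takes negative values arbitrarily far to the right. Every force in $(0,F_c)$ therefore admits a static kink. By Sard's theorem, almost every such force admits one with $\partial_Xf<0$, which is linearly stable under Eq. (1).

In conclusion, the pinning observed in Ref. [3] obeys two different laws for wide kinks, and neither contains an adjustable parameter. Equation (3) holds for both signs of $V_a-V_b$, which accounts for the unexpected threshold reported there at $V_b=0.1$. For the parameters $a=0.1$, $V_a=1$ of Ref. [3], the prefactor in Eq. (3) is $0.40$ at $V_b=10$ and $5.9\times10^{-3}$ at $V_b=0.1$. The reported thresholds, roughly $0.17$ and $10^{-3}$, scale in about the same way. This is only a consistency check, since those values refer to a single starting position. Theorem 3 agrees with the observation that shorter approximants suffice for TM order. The TM simulations had $L\approx2$, however, far from the regime of Eq. (4). For junction arrays, the theorems mean that the critical current for depinning a wide fluxon is eventually far smaller with TM ordering than with Fibonacci ordering.

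Several questions remain. Our results are asymptotic in $a$ and concern the static threshold. They give neither the velocity above threshold nor the force at which a moving kink is retrapped. We have not determined how much $\Phi$ varies over its period. It would also be interesting to know for which other substitutions the first-order formula (2) stays exact at finite contrast.
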